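\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sq}{\operatorname{Sym}^2}
\newcommand{\W}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
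\numberwithin{equation}{section}

\begin{document}
\title[The Buchsbaum--Eisenbud--Horrocks conjecture]{The Buchsbaum--Eisenbud--Horrocks conjecture\\ in codimension five and for pure resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Buchsbaum--Eisenbud--Horrocks conjecture predicts that a module of codimension $c$ has $i$-th Betti number at least $\binom ci$. In codimension five, the first open case, we prove the bound on the second Betti number of every cyclic module over a regular local ring containing $1/2$. We prove the whole conjecture there for Gorenstein ideals and almost complete intersections, and more generally for ideals of type at most five or with at most eleven generators. For cyclic modules of finite length, one family of Betti sequences remains undecided. In every codimension and characteristic, we prove the conjecture for graded cyclic modules with a pure resolution. The proofs adapt the method of higher syzygy bundles that Yang used for the Eisenbud--Ulrich conjecture.
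\end{abstract}
\maketitle

\section{Introduction}
Let $(A,\m,k)$ be a regular local ring of dimension $c$, and let $I=(f_1,\dots,f_m)\subseteq\m$. Three familiar conditions on $I$ are equivalent:
\begin{enumerate}
\item The module $A/I$ has finite length.
\item The $f_i$ have no common zero on the punctured spectrum $U=\operatorname{Spec}A\setminus\{\m\}$.
\item The minimal free resolution of $A/I$ becomes exact on $U$.
\end{enumerate}
Under these conditions Krull's theorem gives $m\ge c$. When $m=c$, the resolution is a Koszul complex. Buchsbaum and Eisenbud \cite{BE} and Horrocks \cite[Problem~24]{Har} asked whether the Koszul complex is smallest in every homological degree. The \textbf{Betti numbers} of a module $M$ are $\beta_i(M)=\dim_k\Tor_i^A(M,k)$.

\begin{conjecture}[Buchsbaum--Eisenbud--Horrocks]\label{conj}
If $M$ is a nonzero finitely generated module of codimension $c$ over a regular local ring, then $\beta_i(M)\ge\binom ci$ for all $i$.
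\end{conjecture}

\noindent The conjecture holds for $c\le4$, for multigraded modules \cite{Cha,San}, and for ideals in the linkage class of a complete intersection \cite{HU}. Its consequence $\sum\beta_i\ge2^c$ was proved for $c=5$ by Avramov and Buchweitz \cite{AB}, and for all $c$ by Walker \cite{Wal} when $2$ is invertible. For $c=5$, the inequalities at issue are $\beta_2\ge10$ and $\beta_3\ge10$. The syzygy theorem of Evans and Griffith \cite{EG} yields the bound $8$. To our knowledge the case $c=5$ has remained open even for almost complete intersections, which Dugger studied in \cite{Dug}; see the survey \cite{BG}. Our main result settles these and several larger classes.

\begin{thmx}\label{thmA}
Let $A$ be a regular local ring containing $1/2$, and let $I\subset A$ be an ideal of height five. Then $\beta_i(A/I)\ge\binom5i$ for all $i\ne3$, and $\beta_3(A/I)\ge9$. Furthermore, Conjecture~\ref{conj} holds for $A/I$ if some prime $\p\supseteq I$ of height five satisfies either of the following:
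\begin{enumerate}
\item The ring $A_\p/I_\p$ has Cohen--Macaulay type at most five.
\item The ideal $I_\p$ is generated by at most eleven elements.
\end{enumerate}
In particular, it holds for all Gorenstein ideals and all almost complete intersections of height five.
\end{thmx}

\noindent This falls short of the full statement for cyclic modules in codimension five. For $\m$-primary ideals, the Betti sequences that we cannot exclude are
\[(1,\ \mu,\ \mu+3,\ 9,\ t+5,\ t)\qquad\text{with }\mu\ge12\text{ and }t\ge6.\]

\subsection*{Outline of the Proof}
The method comes from Yang's work on powers of linearly presented ideals \cite{Yang}. There one truncates a resolution and regards the truncation as a substitute for a \textbf{higher syzygy bundle}. One then takes powers of the truncated complex and computes hypercohomology in two ways. We apply this to the bundle $E=\ker\partial_2$ on $U$, where $\dim A=5$ and
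\[
0\lra\underbrace{F_5\lra F_4\lra F_3}_{\text{resolves }E}\lra\underbrace{F_2\overset{\partial_2}{\lra}F_1\lra F_0}_{\text{coresolves }E}\lra0
\]
is the resolution of a module $M$ of finite length. The exterior square of the right half identifies $H^3(U,\W2E)$ with the antisymmetric part of $\Tor_1(M,M)$. For $M=A/I$, this is $I/I^2$.

A counterexample has $\rank E\le4$. The critical case is rank four, in which $\W2E$ is self-dual. Self-duality matches a piece of $\Tor_1(M,M)$ with a piece of $\Tor_4(M,M)$. Walker's formula for the Euler characteristic of $\Sq F$ then makes $I/I^2$ too long to have few generators. For $\beta_3$ we also exhibit an isotropic submodule of $H^2(U,\W2E)$. The use of squares of complexes to constrain bundles of small rank has a precedent in Kumar, Peterson, and Rao \cite{KPR}.

\subsection*{Modules of finite length}
Much of the argument does not need $M$ to be cyclic.

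\begin{thmx}[Theorem~\ref{thm:modules}]\label{thmB}
Let $A$ be a regular local ring of dimension five containing $1/2$, and let $M\ne0$ have finite length. Then $\beta_2(M)$ and $\beta_3(M)$ are both at least $9$, and one of them is at least $10$. If $M$ is generated by at most two elements, then $\beta_2(M)\ge10$.
\end{thmx}

\subsection*{Pure resolutions}
Let $S$ be a standard graded polynomial ring over any field, and let $I\subset S$ be a proper homogeneous ideal. Write $\underline t_i$ and $\overline t_i$ for the least and greatest degrees in which $\Tor_i^S(S/I,k)$ is nonzero. The resolution is \textbf{pure for $p$ steps} if $\underline t_i=\overline t_i$ for $i\le p$.

Conjecture~\ref{conj} is known for linear resolutions \cite{HK} and for graded modules of small regularity \cite{Erm}. The case of pure resolutions is raised in \cite{BG}. We settle it for cyclic modules.

\begin{thmx}\label{thmC}
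If $I$ has codimension $c$ and the resolution of $S/I$ is pure for $c$ steps, then $\beta_i(S/I)\ge\binom ci$ for all $i$.
\end{thmx}

\noindent The crucial step in \cite{Yang} uses a null-homotopy of multiplication by $I$ to factor a map of syzygy bundles through a split bundle. Such null-homotopies are the first component $F_1\otimes F\to F$ of a multiplication on the resolution. Using all of its components, we obtain the following.

\begin{thmx}[Theorem~\ref{thm:shifts}]\label{thmD}
If $I$ has codimension $c$, then $\underline t_{a+b}\le\overline t_a+\overline t_b$ for all $a,b\ge1$ with $a+b\le c$.
\end{thmx}

\noindent The case $a=1$ is due to El Khoury and Srinivasan \cite{ElS}. For Cohen--Macaulay rings, the case $a+b=c$ follows from a theorem of Eisenbud, Huneke, and Ulrich \cite{EHU}. One cannot replace $\underline t_{a+b}$ by $\overline t_{a+b}$ in general \cite{MS}.

\begin{example}
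The sequences $(1,6,9,10,8,2)$ and $(1,7,9,9,7,1)$ satisfy the syzygy theorem and the bound $\sum\beta_i\ge32$. Theorem~\ref{thmB} shows that neither is the Betti sequence of a module of finite length when $1/2\in A$. Theorem~\ref{thmC} is not a formal consequence of the Herzog--Kühl equations: the degrees $(0,2,3,7,8,10)$ give the integral solution $(1,7,8,8,7,1)$.
\end{example}

\section{Preliminaries}
\subsection{Notation}
Outside Sections~\ref{sec:diagrams} and~\ref{sec:pure}, $(A,\m,k)$ is a regular local ring of dimension five with $1/2\in A$. A faithfully flat extension lets us assume that $k$ is infinite. Complexes are indexed homologically, and $\lambda(-)$ denotes length.

Fix a nonzero module $M$ of finite length $\lambda=\lambda(M)$, with minimal free resolution $(F,\partial)$. Set
\[r_i=\rank\partial_i,\qquad b_i=\lambda\bigl(\im(\partial_i\otimes M)\bigr),\qquad\lambda_i=\lambda\bigl(\Tor_i(M,M)\bigr).\]
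Then
\begin{equation}\label{eq:basic}
\beta_i=r_i+r_{i+1},\qquad\lambda_i=\beta_i\lambda-b_i-b_{i+1}.
\end{equation}
The Matlis dual $M^\vee=\Ext^5_A(M,A)$ has length $\lambda$ and is resolved by $F^*[5]$. Hence $\beta_i(M^\vee)=\beta_{5-i}$ and $r_i(M^\vee)=r_{6-i}$.

Let $Q=F_{\le2}$, and let $E$ be the restriction of $\ker\partial_2$ to $U$. It is a vector bundle of rank $r_3$ with trivial determinant. The bundle attached in the same way to $M^\vee$ is $E^*$.

\subsection{Cohomology on the punctured spectrum}
For a vector bundle $\mc V$ on $U$, local duality says that the cup product
\begin{equation}\label{eq:serre}
H^2(U,\mc V)\times H^2(U,\mc V^*)\lra H^4(U,\cO_U)=H^5_\m(A)
\end{equation}
is a perfect pairing of modules of finite length; see \cite{Hor}.

\begin{lemma}\label{lem:hyper}
Let $C$ be a bounded complex of finite free modules with $C_i=0$ for $i>m$. Suppose that $C|_U$ has homology only in degree $m$, equal to $\mc K$. Then, naturally in $C$,
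\[H^q(U,\mc K)\cong H_{m-q}(C)\quad\text{for }1\le q\le3.\]
\end{lemma}
\begin{proof}
The complex $R\Gamma_\m(C)=C\otimes H^5_\m(A)[-5]$ lives in cohomological degrees at least $5-m$. So $H_{-j}(C)\to\HH^j(U,C)=H^{j+m}(U,\mc K)$ is an isomorphism for $j\le3-m$.
\end{proof}

\noindent Taking $C=Q$ gives
\begin{equation}\label{eq:cohE}
H^1(U,E)=H^3(U,E)=0,\qquad H^2(U,E)\cong M.
\end{equation}

\subsection{Squares of complexes}
For a complex $C$, let $\Sq C$ and $\W2C$ be the $+1$ and $-1$ eigencomplexes of the involution $u\otimes v\mapsto(-1)^{|u||v|}v\otimes u$ of $C\otimes C$. Put
\[\lambda_i^+=\lambda\bigl(H_i(\Sq F)\bigr),\qquad\lambda_i^-=\lambda\bigl(H_i(\W2F)\bigr).\]
Thus $\lambda_i=\lambda_i^++\lambda_i^-$, with $\lambda_0^+=\lambda(\Sq M)$ and $\lambda_0^-=\lambda(\W2M)$.

An odd shift exchanges the two squares, so $\W2(F^*[5])\cong(\Sq F)^*[10]$. A bounded complex $C$ of finite free modules with homology of finite length has $H^j(C^*)\cong H_{j-5}(C)^\vee$. Therefore
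\begin{equation}\label{eq:dual}
\lambda_i^-(M^\vee)=\lambda_{5-i}^+(M).
\end{equation}

Walker \cite{Wal}, using the Adams operations of Gillet and Soulé \cite{GS}, proves that $\chi(\Sq F)-\chi(\W2F)=2^5\lambda$. The sum of these two Euler characteristics is $\lambda\sum(-1)^i\beta_i=0$. Hence
\begin{equation}\label{eq:walker}
\sum_{i=0}^5(-1)^i\lambda_i^+=16\lambda.
\end{equation}

\subsection{Buchsbaum--Rim modules}
The maximal minors of $\partial_1$ generate an ideal of height five, so $r_2=\beta_1-\beta_0\ge4$. Dually, $r_4\ge4$. The case of equality is classical \cite{BR,Kir}.

\begin{lemma}\label{lem:BR}
Let $\phi\colon G\to G_0$ be a map of free modules of ranks $t+4$ and $t\ge1$, with entries in $\m$ and with cokernel $L$ of finite length. Then:
\begin{enumerate}
\item $\beta_2(L)=\binom{t+4}3\ge10$.
\item The complex $\W2G\to G\otimes G_0\to\Sq G_0$ is exact in the middle.
\item $\lambda(\Sq L)=\lambda(L)$.
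\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem~A2.10]{Eis}, the complexes $\mc C^1$ and $\mc C^2$ attached to $\phi$ are resolutions of $L$ and $\Sq L$ of length five. They are minimal. The first ends in $\W{t+1}G\to G\to G_0$, and the second ends in the complex in (2). This gives (1) and (2).

For (3), let $X$ be a generic $t\times(t+4)$ matrix. The ring $D=(A[X]/I_t(X))_{(\m,X)}$ is a domain of dimension $t(t+4)$. By the same theorem, $\coker X$ and $\Sq(\coker X)$ are maximal Cohen--Macaulay $D$-modules. Both have rank one, since $X$ has corank one at the generic point. The entries of $X-\phi$ form a system of parameters of $D$, and both lengths in (3) equal its multiplicity.
\end{proof}

\subsection{Pure diagrams}\label{sec:diagrams}
For a sequence of integers $d=(0=d_0<d_1<\dots<d_l)$, the \textbf{pure diagram} $\pi(d)$ has entry
\[\pi_i(d)=\frac{d_1\cdots d_l}{\prod_{j\ne i}|d_j-d_i|}\]
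in homological degree $i$ and internal degree $d_i$. In particular, $\pi_0(d)=1$.

We use the following theorem of Eisenbud--Schreyer \cite{ES} and Boij--Söderberg \cite{BS}. The Betti table of a graded module of codimension $c$, generated in degree zero, is a positive combination of diagrams $\pi(d)$ with $l\ge c$.

\begin{lemma}\label{lem:pascal}
Suppose that $l\ge c$ and that $d_{a+b}\le d_a+d_b$ whenever $a+b\le c$. Then $\pi_i(d)\ge\binom ci$ for $0\le i\le c$.
\end{lemma}
\begin{proof}
The factors $d_j/(d_j-d_i)$ with $j>c$ are at least $1$, so we may take $l=c$. Set
\[w(a,b)=\prod_{a\le j\le b,\ j\ne i}|d_j-d_i|^{-1}\quad\text{if }a\le i\le b,\]
and $w(a,b)=0$ otherwise. For $a\le i\le b$ with $a<b$, writing $d_b-d_a=(d_i-d_a)+(d_b-d_i)$ gives
\[(d_b-d_a)\,w(a,b)=w(a+1,b)+w(a,b-1).\]
We have $d_b-d_a\le d_{b-a}$ by hypothesis. Pascal's rule and induction on $b-a$ now give
\[d_1\cdots d_{b-a}\;w(a,b)\ge\binom{b-a}{i-a}.\]
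The case $(a,b)=(0,c)$ is the claim.
\end{proof}

\section{Codimension five}
\subsection{Two length formulas}
The argument is organized around the truncated Euler characteristic
\[\theta(M)=\lambda_1^--\lambda_0^--\lambda_2^-.\]
Note that $\theta(M)\le\lambda_1^-$.

\begin{lemma}\label{lem:sum}
We have $\theta(M)+\theta(M^\vee)=(16-r_3)\lambda+b_3$.
\end{lemma}
\begin{proof}
By \eqref{eq:basic},
\begin{equation}\label{eq:trunc}
\lambda_0-\lambda_1+\lambda_2=r_3\lambda-b_3.
\end{equation}
Equivalently, $\lambda_0^+-\lambda_1^++\lambda_2^+=r_3\lambda-b_3+\theta(M)$. By \eqref{eq:dual}, $-\lambda_3^++\lambda_4^+-\lambda_5^+=\theta(M^\vee)$. Add these two equations and apply \eqref{eq:walker}.
\end{proof}

\begin{lemma}\label{lem:five}
If $r_2=5$, then $\lambda_0^+=b_2+\lambda_1^++\lambda_2^-$ and $\theta(M)=5\lambda$.
\end{lemma}
\begin{proof}
Let $P=F_{\le1}$. We compute the length of $H_1(\Sq P)$ in two ways.

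The quotient $\Sq F/\Sq P$ starts in degree two, with the term $F_2\otimes F_0$. Its homology there is $N\otimes M$, where $N=\coker\partial_3$. This gives an exact sequence
\[H_2(\Sq F)\lra N\otimes M\lra H_1(\Sq P)\lra H_1(\Sq F)\lra0.\]
The first map takes the $F_2\otimes F_0$ component of a cycle. It is therefore the restriction of the inclusion
\[H_2(F\otimes F)\cong H_2(F\otimes M)\subseteq N\otimes M,\]
and so it is injective. Since $\lambda(N\otimes M)=\lambda_2+b_2$, we obtain
\[\lambda\bigl(H_1(\Sq P)\bigr)=b_2+\lambda_1^++\lambda_2^-.\]

Next, $\beta_0+4$ general combinations of the columns of $\partial_1$ generate a submodule of finite colength in $F_0$. Thus we may write $F_1=G\oplus Av$, where $P'=(G\to F_0)$ has cokernel $L$ of finite length. We have $\Sq P/\Sq P'\cong P'[1]$, and $H_1(\Sq P')=0$ by Lemma~\ref{lem:BR}(2). Hence there is an exact sequence
\[0\lra H_1(\Sq P)\lra L\lra\Sq L\lra\Sq M\lra0.\]
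Lemma~\ref{lem:BR}(3) gives $\lambda(H_1(\Sq P))=\lambda_0^+$. This proves the first formula.

Finally, \eqref{eq:basic} gives $\lambda_1-\lambda_0=5\lambda-b_2$. Therefore
\[\theta(M)=5\lambda+\lambda_0^+-b_2-\lambda_1^+-\lambda_2^-=5\lambda.\qedhere\]
\end{proof}

\subsection{The exterior square of the syzygy bundle}
Locally on $U$, the complex $Q$ is the direct sum of $E[2]$ and a contractible complex. So $\W2Q|_U$ has homology only in degree four, equal to $\W2E$. The complexes $\W2Q$ and $\W2F$ agree in degrees at most two. Lemma~\ref{lem:hyper} therefore gives
\begin{equation}\label{eq:cohW}
H^3(U,\W2E)\cong H_1(\W2F),\qquad H^2(U,\W2E)\cong H_2(\W2Q).
\end{equation}

\begin{lemma}\label{lem:rank}
We have $r_3\ge4$. If $r_3=4$, then $\lambda_1^-(M)=\lambda_1^-(M^\vee)$.
\end{lemma}
\begin{proof}
Suppose $r_3\le3$. Then $\W2E$ is isomorphic to $E^*$, $\cO_U$, or $0$. In each case $H^3(U,\W2E)=0$; in the first, use \eqref{eq:cohE} for $M^\vee$. By \eqref{eq:cohW}, $\lambda_1^-(M)=0$, so $\theta(M)\le0$. Likewise $\theta(M^\vee)\le0$. This contradicts Lemma~\ref{lem:sum}.

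If $r_3=4$, then $\W2E\cong\W2E^*$. Apply \eqref{eq:cohW} to both $M$ and $M^\vee$.
\end{proof}

\begin{lemma}\label{lem:iso}
If $M$ is cyclic and $r_3=4$, then $\lambda_3^++b_3\le\lambda_2^-$.
\end{lemma}
\begin{proof}
Write $F_0=A$ and $Z=\ker\partial_2\cong\coker\partial_4$. The quotient $\W2F/\W2Q$ starts in degree three, and its homology there is $Z\otimes M$. We get an exact sequence
\[H_3(\W2F)\lra Z\otimes M\overset{\gamma}{\lra}H_2(\W2Q)\lra H_2(\W2F)\lra0.\]
Here $\gamma(s\otimes1)$ is the class of $s\otimes1-1\otimes s$. Let $X=\im\gamma$. Since $\lambda(Z\otimes M)=\lambda_3+b_3$, we have
\begin{equation}\label{eq:X}
\lambda(X)\ge\lambda_3^++b_3,\qquad\lambda\bigl(H_2(\W2Q)/X\bigr)=\lambda_2^-.
\end{equation}

View $X$ inside $H=H^2(U,\W2E)$ by \eqref{eq:cohW}. Let $\xi\in H^2(U,E)$ correspond to $1\in M$. For $s\in Z$, the rule $u\mapsto s\otimes u-u\otimes s$ defines a chain map $Q[2]\to\W2Q$. On $U$ it induces $s\wedge-\colon E\to\W2E$. By the naturality in Lemma~\ref{lem:hyper}, $\gamma(s\otimes1)=s\wedge\xi$. So these classes generate $X$.

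Because $E$ has rank four, \eqref{eq:serre} shows that the wedge product
\[H\times H\lra H^4(U,\W4E)\cong H^5_\m(A)\]
is a perfect pairing. The class $\xi$ has even degree and $2$ is invertible, so $\xi\wedge\xi=0$. It follows that $(s\wedge\xi)\wedge(s'\wedge\xi)=0$ for all $s,s'\in Z$. Hence $X\subseteq X^\perp$, and $\lambda(X)\le\lambda(X^\perp)=\lambda(H/X)$. Now apply \eqref{eq:X}.
\end{proof}

\begin{lemma}\label{lem:wedge}
If a module $\omega$ of finite length has simple socle and is minimally generated by $t\ge2$ elements, then
\[\lambda(\W2\omega)<\frac{t-1}2\,\lambda(\omega).\]
\end{lemma}
\begin{proof}
Order the generators as $e_1,\dots,e_t$. Put $\omega_j=Ae_1+\dots+Ae_j$ and $c_j=\lambda(\omega_j/\omega_{j-1})$. The submodules $\omega_j\wedge\omega$ filter $\W2\omega$, and the $j$-th subquotient is an image of $\omega/\omega_j$. Thus
\[\lambda(\W2\omega)\le\sum_{j=1}^t\lambda(\omega/\omega_j)=\sum_{j=1}^t(j-1)c_j.\]
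Let $\bar c_j$ be the average of $c_j$ over all orderings of the generators. The length that one generator contributes can only drop as more generators precede it. So $\bar c_1\ge\dots\ge\bar c_t$, and these numbers sum to $\lambda(\omega)$. Any two nonzero submodules of $\omega$ meet, so $\bar c_1>\bar c_2$. Averaging the displayed bound gives the strict inequality.
\end{proof}

\subsection{Betti numbers}
\begin{theorem}\label{thm:modules}
We have $\beta_i\ge\binom5i$ for $i\ne2,3$, and $\beta_2,\beta_3\ge9$. If $\beta_2=9$, then $(r_2,r_3)=(5,4)$, $\beta_3\ge10$, and $\beta_0\ge3$.
\end{theorem}
\begin{proof}
The first assertion follows from $r_1,r_5\ge1$ and $r_2,r_4\ge4$.

If $r_2=4$, then Lemma~\ref{lem:BR}(1) gives $\beta_2\ge10$ and $r_3\ge6$. Otherwise $r_2\ge5$, while $r_3\ge4$ by Lemma~\ref{lem:rank}. So $\beta_2\ge9$, with equality only for $(r_2,r_3)=(5,4)$. Passing to $M^\vee$ gives $\beta_3\ge9$.

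Assume $\beta_2=9$. Lemmas~\ref{lem:five} and~\ref{lem:sum} give
\[\theta(M)=5\lambda,\qquad\theta(M^\vee)\ge7\lambda.\]
If we also had $\beta_3=9$, the same reasoning for $M^\vee$ would give $\theta(M^\vee)=5\lambda$. Hence $\beta_3\ge10$.

By Lemma~\ref{lem:rank},
\[5\lambda+\lambda_0^-+\lambda_2^-=\lambda_1^-(M)=\lambda_1^-(M^\vee)\ge\theta(M^\vee)\ge7\lambda.\]
Lemma~\ref{lem:five} gives $\lambda_2^-\le\lambda_0^+$, so
\[\beta_0\lambda-b_1=\lambda_0\ge\lambda_0^-+\lambda_2^-\ge2\lambda.\]
Thus $\beta_0\ge2$. If $\beta_0=2$, then $b_1=0$, which says that the ideal $J$ of entries of $\partial_1$ annihilates $M$. Then $M\cong(A/J)^2$ and $r_2$ is even. This contradicts $r_2=5$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Let $M=A/I$, and suppose $\beta_3=9$. Then the Betti sequence of $M$ is
\[(1,\mu,\mu+3,9,t+5,t)\qquad\text{with }\mu\ge12\text{ and }t\ge6.\]
\end{theorem}
\begin{proof}
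Put $\omega=M^\vee$, $\mu=\beta_1$, and $t=\beta_5$. Theorem~\ref{thm:modules}, applied to $\omega$, gives $r_3=4$ and $r_4=5$. This determines the shape of the sequ. Lemmas~\ref{lem:five} and~\ref{lem:sum} give
\begin{equation}\label{eq:thetas}
\theta(\omega)=5\lambda,\qquad\theta(M)=7\lambda+b_3.
\end{equation}

The map $u\mapsto u\otimes1+1\otimes u$ embeds $F$ in $\Sq F$. The quotient is $\Sq(F_{\ge1})$, whose lowest homology is $\W2I$ in degree two. Hence $H_1(\Sq F)=0$ and $H_2(\Sq F)\cong\W2I$. The latter module is killed by $I$, so it equals $\W2(I/I^2)$. Since $\Tor_1(M,M)=I/I^2$, we have
\[\lambda_0^-=\lambda_1^+=0,\qquad\lambda_1^-=\lambda(I/I^2),\qquad\lambda_2^+=\lambda\bigl(\W2(I/I^2)\bigr).\]

We first bound $t$. By \eqref{eq:thetas} and \eqref{eq:dual},
\[\lambda_1^-(M)=7\lambda+b_3+\lambda_2^-,\qquad\lambda_1^-(\omega)=5\lambda+\lambda(\W2\omega)+\lambda_3^+.\]
These numbers are equal by Lemma~\ref{lem:rank}. Lemma~\ref{lem:iso} then gives
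\[\lambda(\W2\omega)=2\lambda+b_3+\lambda_2^--\lambda_3^+\ge2\lambda.\]
In particular $t\ge2$. The module $\omega$ has simple socle, so Lemma~\ref{lem:wedge} forces $t\ge6$.

We now bound $\mu$. Equation \eqref{eq:trunc} reads $\lambda-\theta(M)+\lambda_2^+=4\lambda-b_3$. By \eqref{eq:thetas}, it follows that $\lambda_2^+=10\lambda$.

Let $K$ be the kernel of the surjection $(A/I)^\mu\to I/I^2$. Since $\lambda(I/I^2)\ge7\lambda$, we have $\mu\ge7$ and $\lambda(K)\le(\mu-7)\lambda$. The module $\W2(I/I^2)$ is the cokernel of $K\otimes(A/I)^\mu\to\W2(A/I)^\mu$. Therefore
\[10\lambda\ge\binom\mu2\lambda-\mu(\mu-7)\lambda=\frac{\mu(13-\mu)}2\,\lambda.\]
The coefficient on the right is at least $11$ for $7\le\mu\le11$. Hence $\mu\ge12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Betti numbers do not increase under localization. We may therefore localize at a prime $\p\supseteq I$ of height five and assume that $A/I$ has finite length. Since $\beta_0=1$, Theorem~\ref{thm:modules} gives $\beta_i\ge\binom5i$ for $i\ne3$ and $\beta_3\ge9$. The type of $A/I$ is $\beta_5$, and the number of generators of $I$ is $\beta_1$. Under either (1) or (2), Theorem~\ref{thm:cyclic} excludes $\beta_3=9$.
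\end{proof}

\section{Pure resolutions}\label{sec:pure}
In this section $S=k[x_0,\dots,x_n]$ and $I\subset S$ is a proper homogeneous ideal of codimension $c$. Let $F$ be the minimal graded free resolution of $S/I$. The characteristic is arbitrary, and we may assume that $k$ is infinite.

\begin{theorem}\label{thm:shifts}
If $a,b\ge1$ and $a+b\le c$, then $\underline t_{a+b}\le\overline t_a+\overline t_b$.
\end{theorem}
\begin{proof}
Put $j=a+b$, and suppose that $\underline t_j>\overline t_a+\overline t_b$. The identity of $S/I$ lifts to a homogeneous chain map $\nu\colon F\otimes F\to F$ that is the identity in homological degree zero. For degree reasons, $\nu(F_a\otimes F_b)=0$. Hence $\nu$ restricts to a chain map
\[G=F_{\le a}\otimes F_{\le b}\lra F_{\le j-1}.\]

Since $j\le c$, there is a linear subspace $\Lambda\cong\PP^{j-1}$ of $\PP^n$ disjoint from the zero locus of $I$. Let $\mc F$ and $\mc G$ be the complexes of sheaves on $\Lambda$ obtained from $F$ and $G$. Then $\mc F$ is an exact complex of vector bundles. So $\mc F_{\le i}\simeq E_i[i]$, where the higher syzygy bundle $E_i$ is the kernel of $\mc F_i\to\mc F_{i-1}$. Consequently
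\[\HH^0(\Lambda,\mc G)=H^j(\Lambda,E_a\otimes E_b)=0,\]
because $\dim\Lambda=j-1$. The natural map
\begin{equation}\label{eq:unit}
k=H^0(\Lambda,\mc F_0)\lra\HH^0(\Lambda,\mc F_{\le j-1})
\end{equation}
factors through this group, so it is zero.

On the other hand, for $1\le i\le j-1$ there is an exact sequence
\[H^{i-1}(\Lambda,\mc F_i)\lra\HH^0(\Lambda,\mc F_{\le i-1})\lra\HH^0(\Lambda,\mc F_{\le i}).\]
Its first term vanishes, because $\mc F_i$ is a sum of negative line bundles and $i-1<\dim\Lambda$. Thus \eqref{eq:unit} is a composite of injections. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Put $d_i=\underline t_i=\overline t_i$ for $0\le i\le c$. By Theorem~\ref{thm:shifts}, we have $d_{a+b}\le d_a+d_b$ whenever $a+b\le c$.

Write the Betti table of $S/I$ as $\sum_eq_e\,\pi(e)$, with all $q_e>0$, as in Section~\ref{sec:diagrams}. By positivity and purity, every sequence $e$ that occurs begins with $d_0,\dots,d_c$. Moreover, $\sum_eq_e=\beta_0=1$. Lemma~\ref{lem:pascal} now gives
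\[\beta_i(S/I)=\sum_eq_e\,\pi_i(e)\ge\binom ci\qquad\text{for }0\le i\le c.\qedhere\]
\end{proof}

\end{document}
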